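# Seven-Loop Critical Exponents of $\phi^4$-Theory with $O(N)$-Symmetric and Cubic Interactions at $N=4$. Expansions up to $\epsilon^7$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The critical exponents of the cubic fixed point in $D=4-\epsilon$ dimensions, so far known up to $\epsilon^6$, are extended to order $\epsilon^7$ for $N=4$ field components. No new Feynman integrals are needed. To all orders, the differences between the cubic and the Heisenberg exponents have a double zero at the marginal number $N_c(\epsilon)$. Since $N_c=4+O(\epsilon)$, this determines them two orders beyond the loop order of the cubic renormalization group functions. The seven-loop differences are found in closed form for $\eta$ and $\nu$, and numerically for both correction exponents. For $\eta$ and $\nu$ they are also obtained on all lines $N=4-\kappa\epsilon$, including the line $N=D$ through the physical point $N=D=3$. The seven-loop terms at fixed $N=3$ remain unknown.

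**1** A magnet with an $N$-component order parameter and cubic anisotropy has two competing kinds of critical behavior. The $O(N)$-symmetric, or Heisenberg, fixed point is stable for $N<N_c$, and the cubic fixed point for $N>N_c$ [1].

Kleinert and Schulte-Frohlinde [2] calculated the renormalization group (RG) functions of this theory to five loops. They expanded the exponents up to $\epsilon^5$ and estimated $N_c\approx2.958$. Adzhemyan et al. [3] reached six loops and found $N_c=2.915(3)$. Six-loop results now exist for general quartic interactions and for many cubic operators [4]. The inequality $N_c<3$ has been confirmed by the conformal bootstrap [5] and by Monte Carlo simulations [6].

Seven-loop results are available at the Heisenberg fixed point. Schnetz [7] obtained the $O(N)$-symmetric RG functions, whose $\epsilon$-expansions are listed in [8]. Recently Huang, Jin, Li and Schnetz [9] added the dimensions of the traceless operators $\phi^Q$. These calculations describe the anisotropy to first order only, which does not suffice to locate the cubic fixed point. To our knowledge its exponents are known at order $\epsilon^7$ only for $N=1,2,\infty$, where they reduce to those of the free theory or the Ising model.

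This letter supplies the order $\epsilon^7$ for $N=4$, where the cubic fixed point is a separate universality class [6]. We use the splitting of the interaction into isotropic and traceless parts [10]. The small differences between cubic and Heisenberg exponents have been studied before by expanding around the Heisenberg point [11]. That a traceless perturbation leaves singlet exponents unchanged in first order is familiar from conformal perturbation theory [12]. What is new here is the use of this fact to gain orders in $\epsilon$, and the resulting coefficients.

**2** We take the conventions of [2]. The interaction is

$$\frac{16\pi^2}{4!}\left(g_1T^1_{ijkl}+g_2T^2_{ijkl}\right)\phi_i\phi_j\phi_k\phi_l,\qquad T^1_{ijkl}=\tfrac13(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),$$

where $T^2_{ijkl}$ is one if all indices agree and zero otherwise. The minimally subtracted functions $\beta_1,\beta_2,\gamma_2,\gamma_m$ are given to five loops in Eqs. (10)–(13) of [2]. At a fixed point, $\eta=2\gamma_2$ and $1/\nu=2-2\gamma_m$, while $\omega_1,\omega_2$ are the eigenvalues of $M_{ij}=\partial\beta_i/\partial g_j$.

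Introduce the couplings

$$u=g_1+\frac{3g_2}{N+2},\qquad v=g_2 .\tag{1}$$

The vertex becomes $uT^1+v\hat T$, where $\hat T=T^2-3T^1/(N+2)$ is traceless. The functions $\gamma_2$, $\gamma_m$ and $\beta_u$ are obtained by contracting all external indices of the graphs with Kronecker symbols. If exactly one vertex carries $\hat T$, its four indices are then contracted with each other, and the graph vanishes. These three functions therefore have no term linear in $v$. Since $\beta_v$ vanishes at $v=0$, we have to all orders

$$\begin{aligned}\beta_u&=u\,[-\epsilon+p(u)]+A,& A&=v^2A_2(u)+v^3A_3(u)+\dots,\\ \beta_v&=v\,[-\epsilon+p(u)+H(u)+B],& B&=vB_1(u)+v^2B_2(u)+\dots\end{aligned}\tag{2}$$

The one-loop terms are $p=(N+8)u/3$, $H=(4-N)u/3$ and $B_1=3(N-2)/(N+2)$.

All coefficients are rational in $N$ and regular at $N=4$. We work with formal power series in $\epsilon$ and $n=N-4$. A *unit* is a series with nonzero constant term, and $O(f)$ means $f$ times a power series.

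The Heisenberg fixed point has $v=0$ and $p(u_H)=\epsilon$. Its eigenvalues are

$$\omega_1^H=w(u_H),\qquad \omega_2^H=H(u_H)\equiv-y,\qquad\text{with } w(u)=up'(u).$$

The series $y/\epsilon=n/12+\epsilon/6+\dots$ has a simple zero at $N=N_c(\epsilon)$, so that

$$y=\epsilon\,(N-N_c)\times\text{unit},\qquad N_c=4+a,\qquad a=\sum_{k\ge1}a_k\epsilon^k .\tag{3}$$

For the cubic fixed point put $v=tu$ and $E=A/u=O(ut^2)$. The fixed point equations are

$$p(u)+E=\epsilon,\qquad \frac{H(u)+B-E}{u}=0 .\tag{4}$$

Their Jacobian with respect to $(u,t)$ at $u=t=n=0$ is triangular, with diagonal entries 4 and 1. Hence they have a unique solution in power series without constant terms, and $u=\epsilon\times\text{unit}$. For $\epsilon\to0$ it gives $t=(N-4)(N+2)/[6(N-1)]$, which identifies it with the cubic fixed point of [2].

Define $\delta=u_H-u$. The first equation in (4) gives

$$p(u+\delta)=p(u)+E,\qquad\text{so that}\quad\delta=O(\epsilon t^2).\tag{5}$$

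The second reads $H(u)/u+t\times\text{unit}=0$. By (5), replacing $u$ by $u_H$ in $H(u)/u$ changes only the unit. With (3) we find

$$t=(N-N_c)\times\text{unit}.\tag{6}$$

We now compare the two fixed points through the differences

$$\Delta_\eta=\eta^C-\eta^H,\quad \Delta_{1/\nu}=\frac1{\nu^C}-\frac1{\nu^H},\quad \Delta_{\omega_1}=\omega_1^C-\omega_1^H,\quad\Delta_{\omega_2}=\omega_2^C-y .$$

The first two are

$$\Delta_\eta=2[\gamma_2(u,v)-\gamma_2(u+\delta,0)],\qquad\Delta_{1/\nu}=-2[\gamma_m(u,v)-\gamma_m(u+\delta,0)].\tag{7}$$

For the other two, we differentiate (2) and use (4):

$$\begin{aligned}M_{uu}&=w(u)+R,& M_{uv}&=\partial_vA,\\ M_{vu}&=v\,\partial_u(p+H+B),& M_{vv}&=-H(u)+E+V,\end{aligned}\tag{8}$$

where $R=\partial_uA-E$ and $V=v\partial_vB-B=v^2B_2+2v^3B_3+\dots$. The eigenvalues are $M_{uu}+s$ and $M_{vv}-s$, with

$$s\,(s+M_{uu}-M_{vv})=M_{uv}M_{vu}.\tag{9}$$

It follows that

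$$\Delta_{\omega_1}=w(u)-w(u+\delta)+R+s,\qquad\Delta_{\omega_2}=H(u+\delta)-H(u)+E+V-s.\tag{10}$$

Both off-diagonal elements of $M$ are $O(\epsilon t)$, and $(M_{uu}-M_{vv})/\epsilon$ is a unit. The small root of (9) is therefore $s=O(\epsilon t^2)$. The quantities $\delta$, $E$, $R$, $V$ and $v^2$ are also $O(\epsilon t^2)$. Equations (6), (7) and (10) thus prove that each of the four differences has the form

$$\Delta(N,\epsilon)=\epsilon\,\bigl(N-N_c(\epsilon)\bigr)^2\,F(n,\epsilon),\tag{11}$$

with a power series $F$.

To exploit this, write $\Delta=\sum c_{jm}\epsilon^jn^m$ with $j\ge1$ and $m\ge0$. The coefficients $c_{jm}$ are fixed by the $j$-loop exponents. By (11), $\Delta$ and $\partial\Delta/\partial n$ vanish at $n=a$. Solving these two conditions for the terms with $m=0$ and $m=1$ gives

$$c_{k0}=\sum_{m\ge2}\sum_{j\ge1}(m-1)\,c_{jm}\,[a^m]_{k-j},\qquad c_{k1}=-\sum_{m\ge2}\sum_{j\ge1}m\,c_{jm}\,[a^{m-1}]_{k-j},\tag{12}$$

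where $[f]_r$ is the coefficient of $\epsilon^r$ in $f$.

Because $a=O(\epsilon)$, the sums for $c_{k0}$ and $c_{k-1,1}$ involve only $j\le k-2$ and $a_1,\dots,a_{k-2}$. Every other coefficient of total degree $k$ has $j\le k-2$ itself. Hence *the $L$-loop exponents and $a_1,\dots,a_L$ determine all four differences up to total degree $L+2$ in $\epsilon$ and $N-4$.*

**3** We apply this with $L=5$. With $\zeta_k=\zeta(k)$, the expansion of $N_c$ is given in Eq. (24) of [3]:

$$\begin{aligned}
a_1&=-2,\qquad a_2=-\tfrac5{12}+\tfrac52\zeta_3,\qquad a_3=-\tfrac1{72}+\tfrac58\zeta_3+\tfrac{15}8\zeta_4-\tfrac{25}3\zeta_5,\\
a_4&=-\tfrac1{384}+\tfrac{93}{128}\zeta_3+\tfrac{15}{32}\zeta_4-\tfrac{3155}{1728}\zeta_5-\tfrac{125}{12}\zeta_6-\tfrac{229}{144}\zeta_3^2+\tfrac{11515}{384}\zeta_7,\\
a_5&=\tfrac{97}{10368}+\tfrac{1709}{6912}\zeta_3+\tfrac{279}{512}\zeta_4+\tfrac{4879}{20736}\zeta_5-\tfrac{21175}{6912}\zeta_6-\tfrac{21685}{3456}\zeta_3^2+\tfrac{182663}{41472}\zeta_7-\tfrac{229}{96}\zeta_3\zeta_4\\
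&\quad+\tfrac{237079}{2560}\zeta_8-\tfrac{3455}{216}\zeta_3\zeta_5-\tfrac{2657}{160}\zeta_{3,5}-\tfrac{2554607}{23328}\zeta_9-\tfrac{1793}{324}\zeta_3^3 .
\end{aligned}\tag{13}$$

Here $\zeta_{3,5}=\sum_{0<k<l}k^{-3}l^{-5}=0.0377077$. For $k=7$, the first sum in (12) is

$$\begin{aligned}
c_{70}={}&4c_{52}-16c_{43}+48c_{34}-128c_{25}+320c_{16}\\
&+a_2(-4c_{42}+24c_{33}-96c_{24}+320c_{15})+a_3(-4c_{32}+24c_{23}-96c_{14})\\
&+a_4(-4c_{22}+24c_{13})+a_2^2(c_{32}-12c_{23}+72c_{14})+a_2a_3(2c_{22}-24c_{13})\\
&+2a_2^3c_{13}+(a_3^2+2a_2a_4-4a_5)\,c_{12}.
\end{aligned}\tag{14}$$

For $\eta$ and $1/\nu$, the coefficients on the right are listed in Table 1. They are the Taylor coefficients at $N=4$ of Eqs. (22) and (23) of [2], minus those of the five-loop Heisenberg exponents [13]. In Eq. (22) of [2], the $\zeta_3$ term of order $\epsilon^3$ is to be read outside the prefactor $1/(17496N^5)$, as the RG functions require.

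Inserting Table 1 and (13) into (12), we obtain for $N=4$

$$\begin{aligned}
\Delta_\eta={}&\tfrac1{1296}\,\epsilon^5+\left[\tfrac{79}{31104}-\tfrac{35}{10368}\zeta_3\right]\epsilon^6\\
&+\left[\tfrac{1823}{373248}-\tfrac{185}{13824}\zeta_3-\tfrac{35}{13824}\zeta_4+\tfrac{25}{1944}\zeta_5+\tfrac{25}{5184}\zeta_3^2\right]\epsilon^7+O(\epsilon^8)\\
={}&0.0007716\,\epsilon^5-0.0015180\,\epsilon^6+0.0063606\,\epsilon^7+O(\epsilon^8),
\end{aligned}\tag{15}$$

$$\begin{aligned}
\Delta_{1/\nu}={}&\tfrac1{36}\,\epsilon^3+\left[\tfrac{55}{864}-\tfrac5{72}\zeta_3\right]\epsilon^4+\left[\tfrac{2035}{20736}-\tfrac{11}{54}\zeta_3-\tfrac5{96}\zeta_4+\tfrac{25}{108}\zeta_5+\tfrac{25}{576}\zeta_3^2\right]\epsilon^5\\
&+\Big[\tfrac{61663}{497664}-\tfrac{24539}{62208}\zeta_3-\tfrac{11}{72}\zeta_4+\tfrac{39895}{62208}\zeta_5+\tfrac{125}{432}\zeta_6+\tfrac{10427}{41472}\zeta_3^2\\
&\qquad-\tfrac{11515}{13824}\zeta_7+\tfrac{25}{384}\zeta_3\zeta_4-\tfrac{125}{432}\zeta_3\zeta_5\Big]\epsilon^6\\
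&+\Big[\tfrac{397357}{2985984}-\tfrac{36871}{62208}\zeta_3-\tfrac{24539}{82944}\zeta_4+\tfrac{138839}{124416}\zeta_5+\tfrac{204875}{248832}\zeta_6+\tfrac{414263}{497664}\zeta_3^2\\
&\qquad-\tfrac{1599331}{746496}\zeta_7+\tfrac{10427}{27648}\zeta_3\zeta_4-\tfrac{117227}{46080}\zeta_8-\tfrac{212015}{248832}\zeta_3\zeta_5+\tfrac{2657}{5760}\zeta_{3,5}\\
&\qquad+\tfrac{2554607}{839808}\zeta_9+\tfrac{6233}{186624}\zeta_3^3-\tfrac{625}{1728}\zeta_3\zeta_6-\tfrac{125}{576}\zeta_4\zeta_5\\
&\qquad+\tfrac{57575}{55296}\zeta_3\zeta_7+\tfrac{625}{1296}\zeta_5^2\Big]\epsilon^7+O(\epsilon^8)\\
={}&0.027778\,\epsilon^3-0.019819\,\epsilon^4+0.099648\,\epsilon^5-0.308849\,\epsilon^6+1.230007\,\epsilon^7+O(\epsilon^8).
\end{aligned}\tag{16}$$

For the correction exponents we solve (4) directly at $N=4$. There $v=O(u^2)$, so we give $u$ weight one and $v$ weight two. Equations (4)–(10) require $A$ up to weight 8, $B$ and $H$ up to weight 6, and $V$, $\gamma_2$, $\gamma_m$ up to weight 7. Since $\delta=O(u^3)$, the isotropic functions are otherwise needed only to five loops.

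All these terms follow from the five-loop functions of [2] with $g_1=u-v/2$, except the $u^6$ term of $H$. That term is fixed by $a_5$. Indeed, the equations $N=N_c(\epsilon)$ and $\epsilon=p(u)$, with the $N$-dependence of $p$ retained, give

$$n=-8u+64.082276\,u^2-780.68717\,u^3+11441.625\,u^4-188403.85\,u^5+\dots$$

The function $H$ must vanish on this curve. This holds for the known terms up to $u^5$, and at order $u^6$ it yields the coefficient $-74082.715$ at $N=4$.

Table 2 lists the RG functions, and Table 3 the successive solutions of (4), (5), (8) and (9). From (10) we find

$$\begin{aligned}
\Delta_{\omega_1}&=-\tfrac1{27}\epsilon^4+0.214935\,\epsilon^5-1.00012\,\epsilon^6+5.00527\,\epsilon^7+O(\epsilon^8),\\
\Delta_{\omega_2}&=-\tfrac1{18}\epsilon^3+0.076675\,\epsilon^4-0.186533\,\epsilon^5+0.47977\,\epsilon^6-1.47765\,\epsilon^7+O(\epsilon^8).
\end{aligned}\tag{17}$$

It remains to add the $O(4)$ series [7, 8]. Their coefficients of $\epsilon^6$ and $\epsilon^7$ are $(-0.047363,\ 0.15219)$ for $\eta$, $(-2.23369,\ 7.97005)$ for $1/\nu$, and $(-40.5665,\ 166.256)$ for $\omega_1$. Up to terms of order $\epsilon^8$, the cubic exponents for $N=4$ are

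$$\begin{aligned}
\eta^C={}&0.020833\,\epsilon^2+0.017361\,\epsilon^3-0.007085\,\epsilon^4+0.018403\,\epsilon^5-0.048881\,\epsilon^6+0.15855\,\epsilon^7,\\
1/\nu^C={}&2-0.5\,\epsilon-0.166667\,\epsilon^2+0.133633\,\epsilon^3-0.298480\,\epsilon^4+0.801815\,\epsilon^5\\&-2.54254\,\epsilon^6+9.20006\,\epsilon^7,\\
\omega_1^C={}&\epsilon-0.541667\,\epsilon^2+1.15259\,\epsilon^3-3.30897\,\epsilon^4+11.0165\,\epsilon^5-41.5666\,\epsilon^6+171.261\,\epsilon^7,\\
\omega_2^C={}&0.166667\,\epsilon^2-0.264317\,\epsilon^3+0.638303\,\epsilon^4-1.88982\,\epsilon^5+6.52514\,\epsilon^6\\&+(y_7-1.47765)\,\epsilon^7 .
\end{aligned}\tag{18}$$

Here $y_7$ is the $\epsilon^7$ coefficient of the $O(4)$ exponent $y$, which equals $D$ minus the dimension of the traceless quartic operator. It is determined by the result of [9], and we have not evaluated it.

The results pass four checks.

- Inserting Table 3 into (7) reproduces all coefficients of (15) and (16) within $10^{-6}$. This calculation uses neither (12) nor Table 1.
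- Up to $\epsilon^5$, the series for $\eta^C$, $1/\nu^C$ and $\omega_2^C$ agree with those of [2] at $N=4$. We have not compared the order $\epsilon^6$ with the supplementary tables of [3].
- Differentiating the fixed point equations gives $M\,(du/d\epsilon,dv/d\epsilon)^T=(u,v)^T$. The entries of Table 3 satisfy this identity.
- All even zeta values in (15) and (16) are absorbed by the combinations $\zeta_3+\frac34\epsilon\zeta_4-\frac5{16}\epsilon^3\zeta_6$, $\ \zeta_5+\frac54\epsilon\zeta_6$, $\ \zeta_7+\frac74\epsilon\zeta_8$ and $\zeta_{3,5}-\frac{29}{12}\zeta_8$. This is the structure expected from Baikov and Chetyrkin [14].

On a line $N=4-\kappa\epsilon$, the coefficient of $\epsilon^k$ in $\Delta$ is $\sum_m(-\kappa)^mc_{k-m,m}$. The $c_{k0}$ are given by (15) and (16). The $c_{k1}$ follow from (12) and are included in Table 1. For $\kappa=1$ the number of components equals the dimension of space, as in a real cubic magnet, and

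$$\begin{aligned}
\Delta_\eta\big|_{N=D}&=0.00014468\,\epsilon^5-0.00071356\,\epsilon^6+0.0028774\,\epsilon^7+O(\epsilon^8),\\
\Delta_{1/\nu}\big|_{N=D}&=0.006944\,\epsilon^3-0.020615\,\epsilon^4+0.061232\,\epsilon^5-0.210872\,\epsilon^6+0.80564\,\epsilon^7+O(\epsilon^8).
\end{aligned}\tag{19}$$

The last terms in (19) contain $c_{70}$, and so cannot be read off by substituting $N=D$ into the six-loop exponents.

The series (18) must be resummed at $\epsilon=1$. The Padé approximants $[4,3]$ for $1/\nu^C$ and $[3,2]$ for $\eta^C/\epsilon^2$ give $\nu^C\approx0.725$ and $\eta^C\approx0.036$. These rough values may be compared with the Monte Carlo results $0.7202(7)$ and $0.0371(2)$ for $N=4$ [6], which are more accurate. We claim no improvement of the estimate of $N_c$, and the seven-loop RG functions for general $N$ are still open.

The next order near $N=4$ again needs no new integrals. With $L=6$, Eq. (12) gives the differences at order $\epsilon^8$ from the six-loop exponents of [3] and the coefficient $a_6$, which is implicit in [9]. For $\eta$ not even $a_6$ is required, since $c_{12}=0$.

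| | $1/\nu$ | $\eta$ |
|---|---|---|
| $c_{12},\dots,c_{16}$ | $\frac1{144},\ -\frac1{432},\ \frac{13}{20736},\ -\frac5{31104},\ \frac{121}{2985984}$ | $0$ |
| $c_{22},\dots,c_{25}$ | $\frac{13}{3456},\ -\frac{11}{3456},\ \frac{289}{248832},\ -\frac{251}{746496}$ | $0,\ \frac1{20736},\ -\frac1{41472},\ \frac{13}{1492992}$ |
| $c_{32}$ | $-\frac1{288}+\frac1{864}\zeta_3$ | $\frac1{2592}$ |
| $c_{33}$ | $-\frac{53}{15552}+\frac{13}{5184}\zeta_3$ | $-\frac1{27648}$ |
| $c_{34}$ | $\frac{3871}{1990656}-\frac{85}{62208}\zeta_3$ | $-\frac{37}{1492992}$ |
| $c_{42}$ | $-\frac{16093}{995328}+\frac{1315}{62208}\zeta_3+\frac1{1152}\zeta_4-\frac{715}{62208}\zeta_5$ | $\frac{23}{31104}-\frac{25}{41472}\zeta_3$ |
| $c_{43}$ | $-\frac{4685}{2985984}+\frac{41}{20736}\zeta_3+\frac{13}{6912}\zeta_4-\frac{685}{124416}\zeta_5$ | $-\frac{3151}{11943936}+\frac{35}{248832}\zeta_3$ |
| $c_{52}$ | $-\frac{197981}{5971968}+\frac{102461}{1492992}\zeta_3+\frac{1315}{82944}\zeta_4-\frac{40927}{497664}\zeta_5-\frac{3575}{248832}\zeta_6-\frac{611}{41472}\zeta_3^2+\frac{11221}{165888}\zeta_7$ | $\frac{883}{1492992}-\frac5{3072}\zeta_3-\frac{25}{55296}\zeta_4+\frac{25}{10368}\zeta_5$ |
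| $c_{21},\dots,c_{61}$ | $\frac1{36},\ 0.0068730,\ 0.0401444,\ -0.0979982,\ 0.441444$ | $0,\ 0,\ \frac5{5184},\ -0.00077756,\ 0.00419041$ |

Table 1: The coefficients $c_{jm}$ of $\Delta_{1/\nu}$ and $\Delta_\eta$. In both cases $c_{11}=0$.

| | |
|---|---|
| $p$ | $4u-\frac{26}3u^2+55.660618u^3-532.99063u^4+6317.6633u^5$ |
| $H$ | $-\frac83u^2+24.916314u^3-317.35442u^4+4607.5999u^5-74082.715u^6$ |
| $A_2$ | $\frac12-\frac{17}6u+33.549683u^2-459.64255u^3+7316.3102u^4$ |
| $A_3$ | $-\frac13+7.219374u-139.09741u^2$ |
| $A_4$ | $0.7989451$ |
| $B_1$ | $1-4u+40.149577u^2-511.57801u^3+7666.6591u^4$ |
| $B_2$ | $-\frac56+22.616455u-425.84701u^2+8366.8945u^3$ |
| $B_3$ | $\frac{163}{144}-83.413268u$ |
| $\gamma_m$ | $u-\frac56u^2+\frac{19}4u^3-32.194747u^4+285.93957u^5+v^2(-\frac5{24}+\frac74u-19.652508u^2+245.81412u^3)+v^3(\frac9{32}-4.603367u)$ |
| $\gamma_2$ | $\frac16u^2-\frac16u^3+\frac{65}{72}u^4-6.562566u^5+v^2(\frac1{24}-\frac1{16}u+\frac{35}{48}u^2-6.345960u^3)+v^3(-\frac1{96}+\frac{25}{144}u)$ |

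Table 2: The RG functions of Eq. (2) at $N=4$, to the weights required.

| | |
|---|---|
| $t$ | $\frac23x-0.6683808x^2+1.9495736x^3-6.795047x^4+27.33847x^5$ |
| $E$ | $\frac1{18}x^3-0.1901005x^4+0.7653937x^5-3.210864x^6+14.273407x^7$ |
| $4\delta$ | $\frac1{18}x^3-0.1299153x^4+0.4797026x^5-1.887888x^6+8.165027x^7$ |
| $R$ | $-\frac1{18}x^3+0.1113968x^4-0.1416138x^5-0.623441x^6+8.065831x^7$ |
| $V$ | $-\frac5{216}x^4+0.2034741x^5-1.202416x^6+6.573365x^7$ |
| $M_{uv}$ | $\frac16x^2-0.4032063x^3+1.3952855x^4-5.277854x^5+22.01012x^6$ |
| $M_{vu}$ | $\frac23x^2-1.6128252x^3+5.3033643x^4-20.158780x^5+84.33351x^6$ |
| $s$ | $\frac19x^3-0.3987195x^4+1.6328298x^5-6.959204x^6+31.34432x^7$ |
| $x$ | $\epsilon+\frac{13}{24}\epsilon^2-0.3384472\epsilon^3+0.5608349\epsilon^4-1.478113\epsilon^5$ |

Table 3: The cubic fixed point at $N=4$ in terms of $x=4u$. The last line inverts $\epsilon=p+E$.
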